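\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}

\title{Smith theory and the Atiyah conjecture\\ for finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linnell and Schick proved that the strong Atiyah conjecture passes from a group $H$ to all of its finite extensions, if $H$ has a finite classifying space, is cohomologically complete and has enough torsion-free quotients. The hard part is to lift finite $p$-groups from a pro-$p$ completion to the extension itself, which they do by means of stable cohomotopy.

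We give a short proof of their theorem. The lifting is obtained from Smith's two exact sequences of cochain complexes, applied to a system of finite coverings. No spectral sequence and no generalized cohomology theory occurs, and the classifying space of $H$ only has to be finite dimensional.
\end{abstract}

\tableofcontents

\section{Introduction}

The $L^2$-Betti numbers introduced by Atiyah \cite{Atiyah} are von Neumann dimensions of kernels of matrices over group rings. A priori they are real numbers. The strong Atiyah conjecture predicts that they are rational, with denominators controlled by the finite subgroups. We use it in the following algebraic form. Throughout, $K$ is a subfield of $\mathbb{C}$ which is closed under complex conjugation.

\begin{definition}
Let $G$ be a group whose finite subgroups have bounded order, and write $\lcm(G)$ for the least common multiple of these orders. We say that $G$ satisfies the \emph{strong Atiyah conjecture over $K$} if
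\[
\lcm(G)\cdot\dim_G(\ker A)\in\Z\qquad\text{for all } n \text{ and all } A\in M_n(KG).
\]
Here $A$ acts on $l^2(G)^n$, and $\dim_G$ is the von Neumann dimension.
\end{definition}

If a torsion-free subgroup $H$ of finite index in $G$ satisfies the conjecture, then restriction to $H$ shows that the denominators divide $[G:H]$. The problem is to replace this index by $\lcm(G)$. Linnell and Schick \cite{LS} solved it under two conditions on $H$, which hold for instance for the pure braid groups.

\begin{definition}
A group $H$ is \emph{cohomologically $p$-complete} if the map to its pro-$p$ completion induces an isomorphism $H^*(\hat H^p,\Fp)\to H^*(H,\Fp)$, where the left side is continuous cohomology. It is \emph{cohomologically complete} if this holds for every prime $p$.

Let $\A_H$ be the set of normal subgroups $U$ of $H$ for which $H/U$ is torsion-free and elementary amenable. The group $H$ has \emph{enough torsion-free quotients} if every normal subgroup of prime power index contains a member of $\A_H$.
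\end{definition}

\begin{theorem}[Linnell--Schick]\label{thm:intro}
Let $H$ be a cohomologically complete group which has a finite classifying space and enough torsion-free quotients. If $H$ satisfies the strong Atiyah conjecture over $K$, then so does every group $G$ which contains $H$ as a normal subgroup of finite index.
\end{theorem}

The full statement \cite[Theorem 4.60]{LS} also provides torsion-free elementary amenable quotients of $G$ when $G$ is torsion-free. We prove both assertions in Theorem \ref{thm:main}, without using any result of \cite{LS}.

As in \cite{LS}, the aim is to find an elementary amenable quotient of $G$ with no more torsion than $G$. The difficulty is to show that a $p$-subgroup $P$ of $G/H$ which lifts to sufficiently many finite quotients of $G$ also lifts to $G$. Linnell and Schick \cite[Theorem 4.27]{LS} set up Atiyah--Hirzebruch spectral sequences for the stable cohomotopy of discrete and profinite groups, study their convergence, and apply a fixed point theorem of Jackowski \cite{Jackowski}. Schreve \cite{Schreve} follows the same route for profinite completions, and points out a shortcut when $G$ is torsion-free. For groups which embed in their completion, a second proof of the lifting is contained in work of Boggi and Zalesskii \cite{BZ}. They use theorems of Brown and Scheiderer on cohomology in high degrees, together with an induction through normalizers, and they also obtain results on conjugacy and centralizers.

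Our argument runs as follows. The group $G$ acts on a finite dimensional contractible space $X$, with $H$ acting freely. The given lifts make $P$ act on a system of finite coverings of $H\backslash X$. Cohomological completeness says that this system is acyclic mod $p$ in the limit. By Smith theory, $P$ fixes a point of $H\backslash X$, and the stabilizer of a point of $X$ above it contains the required lift.

The closest earlier work is P\'al's proof of the real section conjecture \cite{Pal}, and the idea of applying Smith theory to the finite coverings, with an action defined by a section of the completed extension, is to be found there. P\'al treats groups of prime order acting on finite complexes, by a spectral sequence argument of Borel. We need arbitrary finite $p$-groups and complexes which may be infinite. Smith's original exact sequences handle this case in a few lines. The space $X$ is due to Serre, and it is also used in the argument of Adem reproduced in \cite[Theorem 4.28]{LS}.

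Section \ref{sec:amenable} contains the classical reduction of the conjecture to group theory, which we derive from Moody's induction theorem. Section \ref{sec:finite} contains the new proof of the group theoretic part. Up to the last lines of the proof of Theorem \ref{thm:main}, it is independent of Section \ref{sec:amenable}.

\section{Passing to an elementary amenable quotient}\label{sec:amenable}

In this section we bound the denominators for $G$ by the torsion in a suitable quotient of $G$. The method is that of Kropholler, Linnell and Moody \cite{KLM} and of Linnell \cite{Linnell93}, and the result is a special case of what is recalled in \cite[Section 2]{LS}. We include a proof in order to be self-contained. Modules are right modules unless stated otherwise.

Let $\U G\supset KG$ be the algebra of operators affiliated to the von Neumann algebra of $G$. We use the following standard facts, see \cite{Linnell98} and \cite[Chapters 6, 8 and 10]{Lueck}.
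\begin{enumerate}[(U1)]
\item The ring $\U G$ is von Neumann regular. Its finitely presented modules are therefore projective. They have an additive dimension $\dim_G$ with $\dim_G(\U G)=1$, and $\dim_G(\ker A)=\dim_G(\U G^n/A\,\U G^n)$ for $A\in M_n(KG)$.
\item If $V\le G$, then $\U V\subset\U G$ and induction preserves dimensions. Representatives of the cosets $gV$ are right linearly independent over $\U V$. If $[G:V]$ is finite they form a basis, and restriction multiplies dimensions by $[G:V]$.
\item If $H$ is torsion-free and satisfies the strong Atiyah conjecture over $K$, then the division closure $DH$ of $KH$ in $\U H$ is a skew field \cite{Linnell93}, \cite[Lemma 3]{Schick}.
\end{enumerate}
We also need two results from algebra. For a Noetherian ring $T$, let $G_0(T)$ be the Grothendieck group of finitely generated $T$-modules.

\begin{theorem}[Moody \cite{Moody}, see also \cite{CW}]\label{thm:Moody}
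Let $E*B$ be a crossed product of a Noetherian ring $E$ with a finitely generated virtually abelian group $B$. Then $E*B$ is Noetherian, and $G_0(E*B)$ is generated by the modules induced from finitely generated $E*F$-modules, where $F$ runs through the finite subgroups of $B$.
\end{theorem}

A group is \emph{locally} in a class if all its finitely generated subgroups belong to that class. Let $\Y_0$ be the class of finite groups. Let $\Y_{\alpha+1}$ consist of the groups having a normal subgroup which is locally in $\Y_\alpha$ and whose quotient is finitely generated and virtually abelian. At limit ordinals take unions.

\begin{lemma}[{\cite[Section 3]{KLM}, compare \cite[Lemma 4.9]{Linnell93}}]\label{lem:hierarchy}
Every elementary amenable group belongs to some $\Y_\alpha$. A finite extension of a group which is locally in $\Y_\alpha$ is again locally in $\Y_\alpha$.
\end{lemma}

\begin{proposition}\label{prop:amenable}
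Let $N\le H$ be normal subgroups of $G$ with $[G:H]<\infty$. Suppose that $H$ is torsion-free and satisfies the strong Atiyah conjecture over $K$, and that $\Gamma=G/N$ is elementary amenable with $L=\lcm(\Gamma)<\infty$. Then $L\cdot\dim_G(\ker A)\in\Z$ for all $A\in M_n(KG)$.
\end{proposition}

\begin{proof}
Put $\Gamma_0=H/N$, and let $D$ be the skew subfield of $DH$ generated by $KN$. It is normalized by $G$. It lies in $\U N$, since a non-zero-divisor of a regular ring is a unit. By (U2), for each $\Delta\le\Gamma$ the ring $S_\Delta$ generated by $D$ and the preimage of $\Delta$ in $G$ is a crossed product $D*\Delta$.

For a finitely presented module $M$ over a subring $R$ of $\U G$, put $r(M)=\dim_G(M\otimes_R\U G)$. This number is unchanged by induction to a larger subring. Call $\Delta\le\Gamma$ \emph{integral} if $L\cdot r(M)\in\Z$ for every finitely presented $S_\Delta$-module $M$. By (U1), it suffices to show that $\Gamma$ is integral.

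We first describe some rings of fractions. If $\Lambda\le\Gamma_0$, then $S_\Lambda\subset DH$ is a domain. It satisfies the right Ore condition, by Tamari's argument: given non-zero $a,b\in S_\Lambda$, amenability provides a finite set $\Phi\subset\Lambda$ with $|(\supp a\cup\supp b)\Phi|<2|\Phi|$, and counting dimensions over $D$ gives a non-zero solution of $ax=by$ with $x,y$ supported in $\Phi$. Let $E_\Lambda\subset DH$ be the skew field of fractions of $S_\Lambda$. If $\Lambda$ is normal in $\Delta\le\Gamma$, let $T(\Delta,\Lambda)\subset\U G$ be the ring generated by $E_\Lambda$ and $S_\Delta$. Any finitely many of its elements can be written as $a_js^{-1}$, with $a_j\in S_\Delta$ and a common denominator $0\ne s\in S_\Lambda$. In particular, $T(\Delta,\Lambda)$ is a crossed product $E_\Lambda*(\Delta/\Lambda)$.

The ring $\U G$ is flat as a left module over $T=T(\Delta,\Lambda)$. Indeed, $R=T(\Delta,\Delta\cap\Gamma_0)$ is a crossed product of a skew field of characteristic zero with a finite group. It is semisimple by Maschke's theorem, so $\U G$ is flat over $R$. Moreover $R$ is flat over $T$, being the directed union of the free left modules $Ts^{-1}$ with $0\ne s\in S_{\Delta\cap\Gamma_0}$.

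We now prove by induction on $\alpha$ that every subgroup $\Delta\le\Gamma$ in $\Y_\alpha$ is integral. By Lemma \ref{lem:hierarchy} this will finish the proof. If $\Delta$ is finite with preimage $V\le G$, then $M\otimes_{S_\Delta}\U V\cong M\otimes_D\U N$ as $\U N$-modules. So $r(M)=\dim_D(M)/|\Delta|$ by (U2), and $\Delta$ is integral. There is nothing to do at limit ordinals.

Assume the claim for $\alpha$. A presentation matrix involves only finitely many group elements, so subgroups of $\Gamma$ which are locally in $\Y_\alpha$ are integral too. Let $\Delta\in\Y_{\alpha+1}$, with a normal subgroup $\Lambda$ as in the definition of this class. Since $\Delta/(\Lambda\cap\Gamma_0)$ embeds in $\Delta/\Lambda\times\Gamma/\Gamma_0$, we may assume $\Lambda\le\Gamma_0$. By flatness, $r$ is a homomorphism on $G_0(T(\Delta,\Lambda))$. By Theorem \ref{thm:Moody}, this group is generated by modules induced from finitely presented $T(\Delta',\Lambda)$-modules with $\Delta'/\Lambda$ finite. Clearing denominators in a presentation matrix shows that these in turn are induced from finitely presented $S_{\Delta'}$-modules. Each $\Delta'$ is locally in $\Y_\alpha$ by Lemma \ref{lem:hierarchy}, and hence integral. Thus $L\cdot r$ takes integer values on $G_0(T(\Delta,\Lambda))$, and $\Delta$ is integral.
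\end{proof}

\section{Torsion in finite extensions and in their quotients}\label{sec:finite}

In this section we construct the quotient to which Proposition \ref{prop:amenable} will be applied. In the first three subsections the prime $p$ is fixed, and cohomology has coefficients in $\Fp$ unless others are indicated.

\subsection{Smith theory for inverse systems}

By a \emph{space} we mean a simplicial set, and cochains are functions on non-degenerate simplices. All cochain complexes are augmented by a copy of $\Fp$ in degree $-1$, so that they compute reduced cohomology.

\begin{definition}
An inverse system of spaces $(Y_i)$ over a directed set is \emph{acyclic} if $\varinjlim\tilde H^*(Y_i)=0$.
\end{definition}

No space in an acyclic system is empty. Otherwise all later spaces would be empty as well, and the limit would be $\Fp$ in degree $-1$.

\begin{proposition}\label{prop:Smith}
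Let $P$ be a finite $p$-group and $(Y_i)$ an inverse system of $P$-spaces and equivariant maps, with $\dim Y_i\le d$ for all $i$. If $(Y_i)$ is acyclic, then so is the system of fixed point sets $(Y_i^P)$.
\end{proposition}

\begin{proof}
A non-trivial $P$ has a normal subgroup $C$ of order $p$, and $Y^P=(Y^C)^{P/C}$ for every $P$-space $Y$. By induction we may therefore assume that $P=\langle t\rangle$ has order $p$. Put $\tau=1-t$ and $\sigma=\tau^{p-1}$, so that $\Fp P=\Fp[\tau]/(\tau^p)$.

For a $P$-space $Y$, let $A$ and $B$ be the cochain complexes of $Y$ and of $Y^P$. Let $(\rho,\rho')$ be either $(\sigma,\tau)$ or $(\tau,\sigma)$. Smith's sequence (compare \cite[Section III.3]{Bredon}) is
\[
0\longrightarrow\rho'A\longrightarrow A\longrightarrow\rho A\oplus B\longrightarrow 0,
\]
with the second map given by $a\mapsto(\rho a,\,a|_{Y^P})$. Its exactness can be checked on one orbit of simplices at a time. On a fixed simplex, and in degree $-1$, we have $\rho=\rho'=0$ and $A=B$. On a free orbit we have $B=0$ and $A\cong\Fp[\tau]/(\tau^p)$, where the kernel of $\rho$ is the image of $\rho'$.

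The sequence is natural in $Y$, and direct limits are exact. Let $\mathbf A$, $\mathbf A_\rho$ and $\mathbf B$ be the limits of $A$, $\rho A$ and $B$ over the system $(Y_i)$. By hypothesis $H^*(\mathbf A)=0$. Hence, for both choices of $(\rho,\rho')$ and all $n$,
\[
H^n(\mathbf A_\rho)\oplus H^n(\mathbf B)\cong H^{n+1}(\mathbf A_{\rho'}).
\]
All these groups vanish for $n>d$. By descending induction, $H^n(\mathbf A_\sigma)$, $H^n(\mathbf A_\tau)$ and $H^n(\mathbf B)$ vanish for every $n$.
\end{proof}

\subsection{Cohomology of subgroups of $p$-power index}

Cohomological completeness enters only through the next lemma. It is the pro-$p$ form of an exercise of Serre \cite[Section I.2.6]{Serre}; compare also \cite[Lemma 3.4]{Pal}.

\begin{lemma}\label{lem:kill}
If $H$ is cohomologically $p$-complete, then $\varinjlim_W H^n(W)=0$ for $n\ge1$. Here $W$ runs through the normal subgroups of $p$-power index in $H$, and the maps are the restrictions.
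\end{lemma}

\begin{proof}
Let $x\in H^n(W)$, and let $M$ be the $H$-module of functions $H/W\to\Fp$. By Shapiro's lemma, $x$ is obtained from a class $y\in H^n(H,M)$ by restricting to $W$ and evaluating at the trivial coset. Since $H/W$ is a finite $p$-group, $M$ has a finite filtration with trivial quotients $\Fp$. The hypothesis and the five lemma therefore give $H^n(\hat H^p,M)\cong H^n(H,M)$. So $y$ is inflated from $H/V$ for some normal subgroup $V\le W$ of $p$-power index in $H$. Then $y$ restricts to zero on $V$, and so does $x$.
\end{proof}

\subsection{Lifting finite $p$-groups}

Let $1\to H\to G\to Q\to1$ be exact with $Q$ finite, and let $W\le H$ be normal in $G$. A \emph{lift} of a subgroup $P\le Q$ to $G/W$ is a homomorphism $P\to G/W$ whose composite with $G/W\to Q$ is the inclusion.

Let $\W_p$ be the set of normal subgroups $W$ of $G$ such that $W\le H$ and $H/W$ is a finite $p$-group. It contains $H$ and is closed under finite intersections. Every normal subgroup of $p$-power index in $H$ contains a member of $\W_p$, namely the intersection of its finitely many $G$-conjugates.

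\begin{theorem}\label{thm:lift}
Suppose that $H$ is cohomologically $p$-complete and has a finite dimensional classifying space. If a $p$-subgroup $P\le Q$ lifts to $G/W$ for every $W\in\W_p$, then it lifts to $G$.
\end{theorem}

\begin{proof}
We recall Serre's construction \cite[Theorem VIII.3.1]{Brown}. Choose a finite dimensional simplicial model of the classifying space of $H$, and let $E$ be its universal covering. Let $X$ be the space whose $n$-simplices are the maps $f\colon G\to E_n$ with $f(hg)=hf(g)$ for $h\in H$ and $g\in G$. The group $G$ acts by $(g'f)(g)=f(gg')$. As a space, $X$ is a product of $|Q|$ copies of $E$, so it is contractible and finite dimensional. The map $f\mapsto f(1)$ to $E$ is $H$-equivariant, so $H$ acts freely on $X$.

For $W\in\W_p$, the quotient $Y_W=W\backslash X$ is a classifying space for $W$ of dimension $\dim X$, and $G/W$ acts on it. The projections between these spaces induce the restriction maps in cohomology. Each $Y_W$ is connected, so the system $(Y_W)$ is acyclic by Lemma \ref{lem:kill}.

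The sets of lifts of $P$ to the groups $G/W$ form an inverse system of non-empty finite sets. Hence there is a compatible family of lifts $P\to G/W$. Through them $P$ acts on all $Y_W$, and the projections are equivariant. By Proposition \ref{prop:Smith}, the fixed point set $Y_H^P$ is not empty.

Let $x$ be a vertex of $X$ whose orbit $Hx$ is fixed by $P$. Then the image of the stabilizer $G_x$ in $Q$ contains $P$. Since $H$ acts freely, $G_x\to Q$ is injective. Its inverse, restricted to $P$, is a lift of $P$ to $G$.
\end{proof}

\subsection{The theorem of Linnell and Schick}

\begin{definition}
A subset $\A\subset\A_H$ is \emph{cofinal} if it is closed under finite intersections and every normal subgroup of prime power index in $H$ contains a member of $\A$.
\end{definition}

If $U,V\in\A_H$, then $H/(U\cap V)$ embeds in $H/U\times H/V$, so $U\cap V\in\A_H$. Thus $H$ has enough torsion-free quotients exactly when $\A_H$ is cofinal. The \emph{exhaustive} families of \cite{LS} are cofinal: they are closed under intersections and have a member inside each term of the lower central series, and finite $p$-groups are nilpotent. The following theorem therefore contains both parts of \cite[Theorem 4.60]{LS}, and in particular Theorem \ref{thm:intro}.

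\begin{theorem}\label{thm:main}
Let $1\to H\to G\to Q\to1$ be exact with $Q$ finite. Suppose that $H$ has a finite dimensional classifying space, is cohomologically complete and has enough torsion-free quotients.
\begin{enumerate}[\normalfont(1)]
\item If $H$ satisfies the strong Atiyah conjecture over $K$, then so does $G$.
\item Every cofinal family $\A\subset\A_H$ has a member $U$ such that, with $U^G=\bigcap_{g\in G}gUg^{-1}$, the group $G/U^G$ is elementary amenable and
\[
\lcm(G/U^G)=\lcm(G).
\]
In particular, if $G$ is torsion-free, then so is $G/U^G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Having a finite dimensional classifying space, $H$ is torsion-free. So $\lcm(G)$ divides $|Q|$.

We begin with (2). For each prime $p$ and each $p$-subgroup $P\le Q$ which does not lift to $G$, Theorem \ref{thm:lift} provides $W_P\in\W_p$ such that $P$ does not lift to $G/W_P$. There are only finitely many such $P$. Choose $U\in\A$ contained in all the $W_P$, and put $N=U^G$. This is an intersection of finitely many members of $\A_H$. Hence $H/N$ is torsion-free and elementary amenable, and $G/N$ is elementary amenable.

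Let $F$ be a finite $p$-subgroup of $G/N$. It meets $H/N$ trivially, so it maps isomorphically onto a subgroup $P\le Q$, and $P$ lifts to $G/N$. If $P$ did not lift to $G$, then $N\le W_P$ would yield a lift to $G/W_P$, contrary to the choice of $W_P$. So $F$ is isomorphic to a subgroup of $G$. By Sylow's theorem, the order of every finite subgroup of $G/N$ divides $\lcm(G)$. Conversely, finite subgroups of $G$ embed in $G/N$, because $N$ is torsion-free. This proves (2).

For (1), apply (2) with $\A=\A_H$, and then Proposition \ref{prop:amenable} with $N=U^G$.
\end{proof}

\begin{remark}
The proof uses cohomological $p$-completeness only for the primes dividing $|Q|$. It also gives the case of finite extensions in Schreve's theorem \cite[Theorem 1.1]{Schreve}. There $H$ is good in the sense of Serre, and every normal subgroup of finite index contains a member of $\A_H$. One replaces $\W_p$ by the set of all normal subgroups of $G$ which have finite index in $H$. In Lemma \ref{lem:kill}, goodness then shows directly that $y$ is inflated from a finite quotient.
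\end{remark}

\end{document}
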